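# A Short Proof of the Error Bound for Assigning Topics by Successive Projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Topic models describe each document of a corpus as a mixture of a few topics. Klopp, Panov, Sigalla and Tsybakov estimate the mixture weights by Successive Projection Overlapping Clustering (SPOC), and their main theorem bounds the Frobenius error of its preconditioned version. Their proof uses the matrix Bernstein inequality, the Davis–Kahan theorem, a row-wise perturbation bound for singular vectors, and the robustness theory of successive projections. We give a short proof that needs none of these. The estimator is invariant under linear changes of coordinates, so it can be analyzed in the coordinates where the observed anchor documents are the canonical basis vectors. Apart from elementary linear algebra, we use only the bounded differences inequality. The argument also bounds the error for each document, requires a weaker condition on the document length, and removes a factor equal to the number of topics from the rate.

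## 1 Introduction

Sorting or recommending texts by subject requires an estimate of how much each text is concerned with each topic. We consider this problem in the probabilistic Latent Semantic Indexing model [5], with $n$ documents, $p$ words and $K$ topics, where $2\le K\le\min(n,p)$. The unknown document-topic matrix $W\in\mathbb R^{n\times K}$ and topic-word matrix $A\in\mathbb R^{K\times p}$ have probability vectors as rows. One observes the matrix of word frequencies

$$X=\Pi+Z,\qquad \Pi=WA. \tag{1}$$

Its rows $X_i$ are independent, and $NX_i$ is multinomial with parameters $(N,\Pi_i)$. Thus $N$ is the number of words in a document. We suppose throughout that $\Pi$ has rank $K$ and that the following holds.

**Assumption 1 (Anchor documents).** There is an ordered list $J^*$ of $K$ documents whose rows in $W$ form the identity matrix $I_K$.

Klopp, Panov, Sigalla and Tsybakov [8] proved that preconditioned SPOC estimates $W$ with Frobenius error of order $K\sqrt{n\log(n+p)/N}$, times a factor measuring the conditioning of the model. They first compare the singular vectors of $X$ with those of $\Pi$, row by row. They then invoke a theorem of Gillis and Vavasis [4] on the preconditioned Successive Projection Algorithm (SPA), which in turn rests on the analysis of ordinary SPA in [3].

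In this paper we prove their theorem directly, in a stronger form. We express every document as a combination of the *observed* anchor documents. This does not change the estimator, and the singular vectors of $\Pi$ never enter. In these coordinates the data lie near the standard simplex and contain its vertices exactly. A trace computation then shows that the preconditioner is close to the identity, and one linear inequality shows that each step of the algorithm selects a point near a new vertex.

Section 2 fixes the notation and Section 3 describes the algorithm and its invariance. The results are stated in Section 4 and compared with earlier work in Section 5. Section 6 concludes, and the Appendix contains the proofs.

## 2 Notation

For a matrix $M$, we write $\lambda_j(M)$ for its $j$th largest singular value, $\|M\|=\lambda_1(M)$ for the spectral norm, $\|M\|_F$ for the Frobenius norm and $\|M\|_1$ for the entrywise $\ell_1$-norm. The largest Euclidean norm of a row is $\|M\|_{2,\infty}$, and $\kappa(M)=\lambda_1(M)/\lambda_K(M)$. The rows indexed by an ordered list $J$ form the matrix $M_J$. Individual rows are treated as column vectors. The canonical basis of $\mathbb R^K$ is $e_1,\dots,e_K$, and $\mathcal P$ is the set of $K\times K$ permutation matrices.

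If $M$ has $d$ rows and the products are defined, then

$$\|M\|\le\|M\|_F\le\sqrt d\,\|M\|_{2,\infty},\qquad \|MB\|_{2,\infty}\le\|M\|_{2,\infty}\|B\|,\qquad \|WB\|_{2,\infty}\le\|B\|_{2,\infty}. \tag{2}$$

The last inequality holds because the rows of $WB$ are convex combinations of those of $B$. We also use the bound $\lambda_j(MB)\le\lambda_1(M)\lambda_j(B)$ and Weyl's inequality $|\lambda_j(M)-\lambda_j(M')|\le\|M-M'\|$.

Our bounds involve two quantities,

$$\rho=\frac{\lambda_1(W)}{\lambda_K(\Pi)},\qquad s=\sqrt{\frac{\log(n+p)}{N}}.$$

We have $K\lambda_K^2(\Pi)\le\|\Pi\|_F^2\le n$, and $W$ maps the all-ones vector of $\mathbb R^K$ to that of $\mathbb R^n$. Hence

$$\lambda_K(\Pi)\le\sqrt{n/K}\le\lambda_1(W),\qquad\text{and in particular }\rho\ge1. \tag{3}$$

## 3 Successive Projection Overlapping Clustering

We recall the two procedures, as they are used in [8].

**Algorithm 1 (Preconditioned SPA).** The input is a rank $K$ matrix $M\in\mathbb R^{n\times K}$ with rows $m_1,\dots,m_n$.

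1. Let $L$ maximize $\det L$ among positive definite matrices satisfying $m_i^{\mathrm T}Lm_i\le1$ for all $i$. Set $T=L^{1/2}$.
2. Select $K$ of the points $Tm_i$ in turn. Each time, take a point farthest from the linear span of those already selected, breaking ties arbitrarily.
3. Return the list $J$ of selected indices.

The maximizer $L$ exists by compactness and is unique by strict concavity of $\log\det$. Since the points span $\mathbb R^K$, the selected ones are linearly independent. So $M_J$ is always invertible.

**Algorithm 2 (Preconditioned SPOC).** The input is $(X,K)$.

1. Compute the rank $K$ truncated singular value decomposition $\hat U\hat\Lambda\hat V^{\mathrm T}$ of $X$.
2. Apply Algorithm 1 to $\hat U$ to obtain $J$.
3. Set $\hat H=\hat U_J$ and return $\hat W=\hat U\hat H^{-1}$.

Reordering $J$ only permutes the columns of $\hat W$.

**Invariance.** *Replacing $M$ by $MG$, with $G$ invertible, changes neither the possible outputs $J$ of Algorithm 1 nor the matrix $MM_J^{-1}$.*

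Indeed, $L\mapsto G^{-1}LG^{-\mathrm T}$ is a bijection between the two feasible sets that multiplies determinants by a positive constant. It therefore maps one maximizer to the other. So the Gram matrix $MLM^{\mathrm T}$ of the points $Tm_i$ is unchanged, and this matrix determines all the distances used in step 2. Finally, $(MG)(M_JG)^{-1}=MM_J^{-1}$.

## 4 Main results

### 4.1 Deterministic bounds

The first lemma treats points that lie near the standard simplex and include its vertices.

**Lemma 1.** *Let $M\in\mathbb R^{n\times K}$ satisfy $M_{J^*}=I_K$ and $\|M-W\|_{2,\infty}\le\varepsilon\le1/(800K)$. Then any output $J$ of Algorithm 1 on $M$ can be reordered so that*

$$\|MM_J^{-1}-W\|_{2,\infty}\le13\varepsilon .$$

By invariance, we may apply this lemma to $M=\hat U\hat U_{J^*}^{-1}$, although the algorithm does not know $J^*$. This gives the following bound.

**Lemma 2.** *Let $X\in\mathbb R^{n\times p}$ be any matrix with $\|X-\Pi\|_{2,\infty}\le\delta$, where $\rho\delta\le1/(2400K)$. Then the output of Algorithm 2 satisfies*

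$$\min_{P\in\mathcal P}\|\hat W-WP\|_{2,\infty}\le40\rho\delta .$$

### 4.2 Bounds with high probability

In model (1), one can take $\delta=2.5s$ with high probability (Appendix A).

**Theorem 1.** *Let Assumption 1 hold and suppose that*

$$\rho s\le\frac1{6000K}. \tag{4}$$

*Then $\hat H$ is non-degenerate and, with probability at least $1-(n+p)^{-1}$, there is $P\in\mathcal P$ such that*

$$\|\hat W-WP\|_{2,\infty}\le100\rho\sqrt{\frac{\log(n+p)}N},\qquad \|\hat W-WP\|_F\le100\rho\sqrt{\frac{n\log(n+p)}N}.$$

This contains the main theorem of [8], which is stated in terms of

$$\Delta(W,\Pi)=\rho^2\kappa(W)\kappa^2(\Pi).$$

**Corollary 1 (Theorem 1 of [8]).** *Let Assumption 1 hold, let $0<\bar C\le1/250$, and suppose that $N\ge\log(n+p)$ and*

$$\lambda_K(\Pi)\ge\sqrt{\frac{10}{\bar C}}\;K\left(\frac{n\log(n+p)}N\right)^{1/4}\kappa(\Pi)\sqrt{\lambda_1(W)\kappa(W)}. \tag{5}$$

*Then, with probability at least $1-2(n+p)^{-1}$, the matrix $\hat H$ is non-degenerate and*

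$$\min_{P\in\mathcal P}\|\hat W-WP\|_F\le C_1K\sqrt{\frac{n\log(n+p)}N}\,\Delta(W,\Pi),\qquad C_1=50 .$$

**Remark 1.** In [8], $\bar C$ is an unspecified, sufficiently small constant. Nothing is lost by fixing a value: Corollary 1 holds for every $\bar C>0$, with $C_1$ depending only on $\bar C$ (Appendix C).

**Remark 2.** Suppose that $\rho$ is bounded by a constant. Then (4) holds for $N\ge CK^2\log(n+p)$, whereas Corollary 1 of [8] assumes $N\ge CK^5\log(n+p)$. Theorem 1 also gives $\|\hat W-WP\|_1\le100\rho\,n\sqrt K\,s$. Our Frobenius and $\ell_1$ bounds thus exceed the minimax lower bounds $\sqrt{n/N}$ and $n\sqrt{K/N}$ of [8, Theorem 3] by a factor of order $\sqrt{\log(n+p)}$, with no power of $K$. We have not optimized the numerical constants.

### 4.3 Adaptive procedure when $K$ is unknown

The adaptive procedure of [8] runs Algorithm 2 with $\hat K=\max\{j:\lambda_j(X)>4\sqrt n\,s\}$ in place of $K$.

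**Corollary 2.** *Under the assumptions of Theorem 1, with probability at least $1-(n+p)^{-1}$, we have $\hat K=K$ and the adaptive procedure satisfies the bounds of Theorem 1.*

## 5 Related Work

SPA was introduced in [1]. Panov, Slavnov and Ushakov [12] combined it with a spectral step for mixed membership block models, and [8] carried this approach over to topic models. The later work of Jung and Donnat [7] on a graph-regularized variant adapts the proof of [8]. It again combines a row-wise bound on singular vectors with an existing robustness theorem.

Gillis and Vavasis [3] proved the robustness of SPA by induction over the steps, comparing the selected point with the anchors and using strong convexity. Geometric analyses for general simplices appear in [6] and [2]. We keep the induction and the comparison with the anchors. Since our simplex is almost orthonormal, a linear functional suffices for the inductive step.

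The ellipsoidal preconditioner is due to Gillis and Vavasis [4]. From their analysis we take the change of variables in the ellipsoid problem, the comparison with a ball of radius $1+\varepsilon$, and the idea of playing the trace against the determinant. They bound the condition number of the transformed preconditioner through four lemmas and then apply [3]. In our coordinates the vertices are data points, and the single inequality (7) below replaces these estimates.

The closest precedent for Lemma 2 is the work of Mizutani [10, 11]. He also projects on the empirical singular vectors, absorbs the noise of the anchors into the vertices, and uses Weyl's inequality. In our notation, the guarantee in [11] requires $\|Z\|$ to be small compared with $\lambda_K(A)$, which costs a factor $\sqrt n$ when only the rows of $Z$ are controlled. We avoid this loss by comparing $\|Z\|$ with $\lambda_K(\Pi)$. We also never return to the original coordinates, so no condition number enters the error bound.

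## 6 Conclusion

The error bound for preconditioned SPOC follows from the invariance of the estimator, a direct analysis near the standard simplex, and a scalar concentration inequality. The only property of the noise that we use is a bound on its rows, so even the independence of the documents is unnecessary. Like the theorem of [8], our results concern the preconditioned algorithm. Ordinary SPA does not have the invariance on which the proof relies.

## Appendix A. Tools

We use the bounded differences inequality [9]. Let $f$ be a real function of $N$ independent random variables that changes by at most $c$ when any one of them is changed. Then $\mathbb P(f>\mathbb Ef+t)\le\exp(-2t^2/(Nc^2))$ for all $t>0$.

Apply this to $f=\|X_i-\Pi_i\|_2$, viewed as a function of the $N$ words of document $i$. Here $c=\sqrt2/N$, and

$$(\mathbb Ef)^2\le\mathbb Ef^2=\frac1N\sum_{j=1}^p\Pi_{ij}(1-\Pi_{ij})\le\frac1N\le s^2,$$

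since $n+p\ge4$. Taking $t=\sqrt2\,s$ gives $\mathbb P(f>2.5s)\le(n+p)^{-2}$. By the union bound over the documents,

$$\mathbb P\big(\|X-\Pi\|_{2,\infty}\le2.5s\big)\ge1-(n+p)^{-1}. \tag{6}$$

## Appendix B. Proofs of the Main Results

### B.1 Proof of Lemma 1

*1. The preconditioner is close to the identity.* Each $e_k$ is a row of $M$, so $\operatorname{tr}T^2=\sum_ke_k^{\mathrm T}Le_k\le K$. All rows have norm at most $1+\varepsilon$, so $(1+\varepsilon)^{-2}I_K$ is feasible and $\det T\ge(1+\varepsilon)^{-K}$. The arithmetic-geometric mean inequality gives $\operatorname{tr}T\ge K/(1+\varepsilon)\ge K(1-\varepsilon)$. Therefore

$$\|T-I_K\|_F^2=\operatorname{tr}T^2-2\operatorname{tr}T+K\le2K\varepsilon\le\frac1{400}, \tag{7}$$

and the eigenvalues of $T$ lie in $[0.95,\,1.05]$.

*2. Each step finds a new vertex.* Suppose that the rows of $M$ selected so far can be labeled $b_k$, $k\in S$, where $S\subsetneq\{1,\dots,K\}$ and $\|b_k-e_k\|_2\le11\varepsilon$. This holds initially with $S=\emptyset$. Put $b_k=e_k$ for $k\notin S$, and let $B$ be the matrix with rows $b_1,\dots,b_K$. By (2),

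$$\lambda_K(B)\ge1-\|B-I_K\|\ge1-11\varepsilon\sqrt K\ge0.95. \tag{8}$$

Let $m$ be the next selected row and $w$ the corresponding row of $W$. Write the component of $Tm$ orthogonal to $E=\operatorname{span}\{Tb_k:k\in S\}$ as $\mu u$, with $\mu>0$ and $\|u\|_2=1$. Since every $e_k$ is a row of $M$, the selection rule gives

$$u^{\mathrm T}Te_k\le\operatorname{dist}(Te_k,E)\le\mu,\qquad k=1,\dots,K.$$

For $k\notin S$, this distance equals $\|TB^{\mathrm T}x\|_2$ for some $x$ with $x_k=1$. Hence $\mu\ge0.95^2>0.9$ by (7) and (8).

The vector $a=Tu$ thus satisfies

$$\|a\|_2\le1.05,\qquad a^{\mathrm T}m=\mu>0.9,\qquad \max_ka_k\le\mu,\qquad a^{\mathrm T}b_k=0\ \text{ for }k\in S .$$

Let $a_\ell$ be its largest coordinate. For $k\ne\ell$ we have $a_k\le(a_k+a_\ell)/2\le\|a\|_2/\sqrt2<0.75$. Since $w$ is a probability vector within distance $\varepsilon$ of $m$,

$$\mu\le a^{\mathrm T}w+1.05\,\varepsilon\le w_\ell\,\mu+0.75\,(1-w_\ell)+1.05\,\varepsilon .$$

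It follows that $1-w_\ell\le1.05\,\varepsilon/(\mu-0.75)\le7\varepsilon$, and so

$$\|m-e_\ell\|_2\le\varepsilon+\|w-e_\ell\|_2\le\varepsilon+\sqrt2\,(1-w_\ell)\le11\varepsilon .$$

Moreover $\ell\notin S$, since otherwise $0.9<\mu=a^{\mathrm T}(m-b_\ell)\le1.05\cdot22\varepsilon<0.02$. We can therefore set $b_\ell=m$ and continue with $S\cup\{\ell\}$.

*3. Inversion.* After $K$ steps, $B=M_J$ for a suitable ordering of $J$. We have $\|B-I_K\|_{2,\infty}\le11\varepsilon$, so (8) still holds. Now

$$MB^{-1}-W=\big[(M-W)+W(I_K-B)\big]B^{-1},$$

and (2) gives $\|MB^{-1}-W\|_{2,\infty}\le12\varepsilon/0.95\le13\varepsilon$. ∎

### B.2 Proof of Lemma 2

Put $Z=X-\Pi$ and $Y=X\hat V=\hat U\hat\Lambda$. Assumption 1 gives $\Pi_{J^*}=A$, that is, $\Pi=W\Pi_{J^*}$. Hence, by (2),

$$R:=Y-WY_{J^*}=(Z-WZ_{J^*})\hat V\qquad\text{satisfies}\qquad\|R\|_{2,\infty}\le2\delta .$$

Since $\lambda_K(Y)=\lambda_K(X)$, two applications of Weyl's inequality yield

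$$\lambda_1(W)\,\lambda_K(Y_{J^*})\ge\lambda_K(Y-R)\ge\lambda_K(\Pi)-\|Z\|-\|R\|\ge\lambda_K(\Pi)-3\sqrt n\,\delta .$$

Dividing by $\lambda_1(W)\ge\sqrt{n/K}$ and using the hypothesis on $\rho\delta$, we get

$$\lambda_K(Y_{J^*})\ge\frac1\rho-3\sqrt K\,\delta\ge\frac2{3\rho}.$$

In particular, $Y_{J^*}=\hat U_{J^*}\hat\Lambda$ is invertible, and so are both of its factors. The matrix $M=YY_{J^*}^{-1}=\hat U\hat U_{J^*}^{-1}$ satisfies $M_{J^*}=I_K$ and

$$\|M-W\|_{2,\infty}=\|RY_{J^*}^{-1}\|_{2,\infty}\le3\rho\delta\le\frac1{800K}.$$

By invariance, the list $J$ found by Algorithm 2 is an output of Algorithm 1 on $M$, and $\hat W=MM_J^{-1}$. Lemma 1 with $\varepsilon=3\rho\delta$ completes the proof. ∎

### B.3 Proof of Theorem 1 and Corollary 1

We saw in Section 3 that $\hat H$ is always invertible. On the event in (6), condition (4) allows us to apply Lemma 2 with $\delta=2.5s$. This gives the first bound of Theorem 1, and the second follows from (2).

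For Corollary 1, square (5) and drop the condition numbers, which are at least 1. This gives $\lambda_K^2(\Pi)\ge(10/\bar C)K^2\sqrt n\,s\,\lambda_1(W)$. By (3),

$$\rho s\le\frac{\bar C\,\lambda_K(\Pi)}{10K^2\sqrt n}\le\frac{\bar C}{10K^{5/2}}. \tag{9}$$

For $\bar C\le1/250$ and $K\ge2$, this implies (4), so Theorem 1 applies. Finally, $100\rho\le50K\Delta(W,\Pi)$ because $\Delta(W,\Pi)\ge\rho^2\ge\rho$. ∎

### B.4 Proof of Corollary 2

On the event in (6) we have $\|Z\|\le2.5\sqrt n\,s$. By (4) and (3), $\lambda_K(\Pi)\ge6000Ks\,\lambda_1(W)\ge6000\sqrt n\,s$. Weyl's inequality now gives $\lambda_K(X)>4\sqrt n\,s>\lambda_j(X)$ for all $j>K$. Thus $\hat K=K$ on the same event on which Theorem 1 was proved. ∎

## Appendix C. Auxiliary lemma

This appendix is needed only for Remark 1. The lemma is the classical growth bound for orthogonalization with pivoting.

**Lemma 3.** *For any $X$, every row of $\hat W$ has $\ell_1$-norm at most $2^K-1$.*

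*Proof.* Let $y_1,\dots,y_K$ be the preconditioned points in their order of selection. Let $\mu_tu_t$, with $\mu_t>0$ and $\|u_t\|_2=1$, be the component of $y_t$ orthogonal to its predecessors. By the selection rule, $|u_t^{\mathrm T}y|\le\mu_t$ for every preconditioned data point $y$. The row $c$ of $\hat W$ corresponding to $y$ satisfies $y=\sum_tc_ty_t$. Taking the inner product with $u_t$ gives $|c_t|\le1+\sum_{r>t}|c_r|$. Downward induction yields $|c_t|\le2^{K-t}$. ∎

Now let (5) hold with an arbitrary $\bar C>0$. If (4) holds, the proof of Corollary 1 applies unchanged. Otherwise $6000K\rho s>1$, and (9) forces $K<(600\bar C)^{2/3}$. By Lemma 3,

$$\|\hat W-W\|_F\le2^K\sqrt n\le6000\cdot2^{(600\bar C)^{2/3}}\,K\sqrt n\,s\,\Delta(W,\Pi),$$

which proves Remark 1.
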